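\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}
\newcommand{\Trim}{\textnormal{\textsc{Trim}}}

\title{Drawing an Envy-Free Border:\\Connected Land Division with Polynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the resource is land, a fair share should come in one piece. On an interval, this requirement puts envy-freeness out of reach: Stromquist \cite{stromquist08} proved that no finite protocol finds a connected envy-free division for three or more agents. In the plane, Hill \cite{hill} and Beck \cite{beck} showed in the 1980s how to give each of $n$ countries a connected plot that touches its border and is worth at least a $1/n$ share to it. To our knowledge, no finite protocol was known for the envy-free version of this problem, even without the borders.

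\vspace{10pt}

We show that Stromquist's obstruction disappears in two dimensions. For any $n$ agents with everywhere-positive valuations on a square, our deterministic protocol uses $n^{O(1)}$ queries and divides the whole square into $n$ simple polygons. The division is exactly envy-free, and each polygon reaches a prescribed stretch of the boundary. The same holds for chores. Our key idea is to join scattered pieces by thin roads and let a single agent settle what the roads cost. Either everyone tied with her agrees with her accounts, and we are done, or we find a disagreement and turn it into a permanent advantage that no later road needs to cross. Fewer than $n^2$ such advantages can be created.
\end{abstract}

\tableofcontents

\section{Introduction}

Can $n$ neighbors split a territory so that each receives one connected plot next to her own land, and nobody would rather have someone else's plot? Hill \cite{hill} studied this \emph{fair border problem} in 1983, asking that the division be \emph{proportional}: every agent should value her plot at no less than $1/n$ of the whole. We ask for the stronger guarantee of \emph{envy-freeness}, under which no agent prefers another plot to her own.

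As in the Robertson--Webb model of cake cutting \cite{rw}, a protocol learns about the agents only through queries. It may ask an agent what a rectangle is worth, or where to cut a strip of a given value off a rectangle. A protocol that always stops is \emph{finite}. We want more, namely a number of queries that is polynomial in $n$ however close the valuations are to one another.

\subsection{Previous Work}

Hill proved that a proportional solution to the fair border problem exists. Beck \cite{beck} gave a procedure that constructs one, and Webb \cite{webb} later gave a combinatorial algorithm. These procedures do not guarantee envy-freeness.

Envy-free protocols have mostly been studied on an interval, where the answer depends sharply on connectivity. If shares may be disconnected, Brams and Taylor \cite{bt} gave a finite protocol, and Aziz and Mackenzie \cite{am} gave the first whose cost depends on $n$ alone. In 2026, Ye and Bai \cite{yb} reduced the cost to a single exponential, Mackenzie and Suzuki \cite{ms} reached a polynomial in expectation, and Aziz \cite{aziz} reached a polynomial deterministically. We use two of Aziz's routines as black boxes and state them in Section~\ref{sec:prelim}.

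If each share must be one interval, an envy-free division still exists \cite{stromquist80,su}, but for $n\ge3$ no finite protocol can find it \cite{stromquist08}. Sweeping a knife across a square therefore cannot solve our problem. We know of no earlier finite protocol that divides a planar cake completely into connected pieces without envy, for $n\ge 3$ and unstructured valuations.

Appendix~\ref{app:related} covers other related work.

\subsection{Our Results and Techniques}

We solve the envy-free fair border problem with polynomially many queries.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n$ agents have everywhere-positive valuations on a square, and let each have her own segment of its boundary. There is a deterministic protocol that uses $n^{O(1)}$ queries and partitions the square into $n$ simple rectilinear polygons with $n^{O(1)}$ corners, so that the division is envy-free and each agent's polygon reaches her segment. The same holds when the valuations are costs.
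\end{theorem}

Table~\ref{tab:results} places this result among the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccc}
\toprule
Result & Cake & Shares & Fairness & Protocol\\
\midrule
Beck (1987) \cite{beck} & Planar & Connected, at the border & Proportional & Constructive\\
Stromquist (2008) \cite{stromquist08} & Interval & Connected & Envy-free & None finite\\
Aziz (2026) \cite{aziz} & Interval & Disconnected & Envy-free & $n^{O(1)}$ queries\\
This paper & Planar & Connected, at the border & Envy-free & $n^{O(1)}$ queries\\
\bottomrule
\end{tabular}
\caption{Complete divisions among $n\ge3$ agents.}
\label{tab:results}
\end{table}

The natural plan is to compute a disconnected envy-free division and then join each agent's pieces by thin \emph{roads}. Thin connecting strips have been part of this subject since Hill's work. Making the plan exactly envy-free requires overcoming two challenges.

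\paragraph{Challenge \#1.}
Suppose Alice values Bob's share exactly as much as her own. Then any road, however thin, may make her envious. We could repay her with more land, but that land needs a road too, and the process need not end. Nor can we prepare a strip of land in advance from which any of the agents can be paid at any point: three such points, each in contact with the same three plots, would draw $K_{3,3}$ in the plane.

We therefore limit the final payments to a form that needs no new roads. One agent's plot surrounds all the others, and every other plot contains a small rectangle from which land can be handed to her. Within each group of tied agents, one member uses these rectangles to cancel the effect of the roads in her own eyes. If the other members see things differently, the attempt fails, but we obtain two tiny rectangles that are equal for one member and unequal for another.

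\paragraph{Challenge \#2.}
We must now turn this disagreement into progress, although it may be arbitrarily small. We use it to build an exactly envy-free partial allocation that breaks a tie. The next attempt must not disturb this allocation, because even a thin road through it would destroy its exactness. But a typical protocol outputs slices that touch one another and have interleaved owners, and these cannot be connected without cutting through them.

We avoid this by storing all progress in \emph{separated} rectangles. We open gaps between the candidate rectangles first, while preserving the disagreement, and from then on we only trim them and exchange their owners. Later roads can always pass between them.

\vspace{5pt}

Each failed attempt removes one of the $n(n-1)$ possible ties for good, so after fewer than $n^2$ failures an attempt succeeds.

\section{Preliminaries}\label{sec:prelim}

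The land is $Q=[0,1]^2$, and the agents are $1,\dots,n$ with $n\ge2$. A \emph{rectangle} is closed, axis-parallel and of positive area, and a \emph{piece} is a finite union of rectangles. Two pieces are \emph{disjoint} if their interiors do not meet, and \emph{separated} if they have no point in common. A \emph{plot} is a piece homeomorphic to a closed disc, that is, a simple rectilinear polygon. In particular, contacts at a point and roads of width zero do not count as connections.

Agent $i$ has a \emph{border} $B_i$, a segment of $\partial Q$ of positive length. The borders do not meet, and we number the agents so that $B_1,\dots,B_n$ appear clockwise. A plot \emph{reaches} $B_i$ if it contains a subsegment of $B_i$ of positive length.

Her \emph{valuation} $V_i$ is a finite measure on $Q$ that vanishes on horizontal and vertical lines. We assume it is \emph{everywhere positive}, meaning that every rectangle has positive value. There are no other assumptions on $V_i$. The protocol may make two kinds of queries about any rectangle $R$:
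\begin{itemize}
\item an \emph{evaluation} returns $V_i(R)$;
\item a \emph{cut}, given a side of $R$ and $0<a<V_i(R)$, returns the strip of $R$ along that side that is worth $a$ to agent $i$.
\end{itemize}
Computation with real numbers is free, as usual.

An \emph{allocation} $X$ gives disjoint, possibly empty pieces $X_i$ to the agents. The \emph{advantage} of $i$ over $j$ is $\Delta_{ij}(X)=V_i(X_i)-V_i(X_j)$, and $X$ is \emph{envy-free} if no advantage is negative. When allocations $X$ and $Y$ use disjoint land, their union $X\oplus Y$ satisfies $\Delta_{ij}(X\oplus Y)=\Delta_{ij}(X)+\Delta_{ij}(Y)$. We treat goods here and chores in Appendix~\ref{app:chores}.

We borrow the following two results for agents with finite, nonnegative, nonatomic measures on an interval.

\begin{proposition}[Aziz \cite{aziz}]\label{prop:divide}
A deterministic Robertson--Webb protocol finds a complete envy-free allocation of an interval among $n$ agents, with each share a finite union of intervals, using $O(n^7\log n)$ queries. The same bound holds for chores.
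\end{proposition}

\begin{proposition}[Certified trimming, Aziz \cite{aziz}]\label{prop:trim}
Given $k$ agents and $k$ disjoint intervals, a deterministic routine \Trim{} uses $O(k^5\log(2k))$ queries and gives each agent a suffix of a different interval. The resulting allocation is envy-free among these agents, and at least one interval is left whole.
\end{proposition}

We apply them to a list of disjoint rectangles by sweeping each rectangle from left to right and placing the sweeps end to end. In particular, a suffix of a rectangle is a strip along its right side. We give the details, and the proof of the next lemma, in Appendix~\ref{app:sim}.

\begin{lemma}\label{lem:divide}
A union of $r$ disjoint rectangles has a complete envy-free allocation consisting of $O(r+n^7\log n)$ rectangles, and we can find one with $O(nr+n^7\log n)$ queries. This holds for goods and for chores.
\end{lemma}

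\section{The Protocol at a High Level}\label{sec:overview}

Between rounds, the protocol keeps a \emph{layout}. This is an envy-free allocation $X$ consisting of pairwise separated rectangles in the interior of $Q$, which we call \emph{parcels}. The \emph{free land} is the interior of $Q$ with the parcels removed. It is a nonempty open set. We start with no parcels, and a parcel never changes once we add it.

The \emph{tie graph} of $X$ has an arc $i\to j$ whenever $i\ne j$ and $\Delta_{ij}(X)=0$. We call its strongly connected components \emph{classes}. The \emph{gap} $\eta$ is the smallest positive advantage in $X$, or $1$ if there is none. Land worth less than $\eta$ to everybody can upset only tied pairs.

\subsection{One Round}

Each round either removes an arc from the tie graph or finishes the division.

\paragraph{Stage 1.}
Suppose an arc joins two different classes. Then some class has an arc leaving it and none entering it. We give its members a tiny envy-free bonus. Outsiders can afford this, and the members' ties with outsiders disappear. This ends the round.

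\paragraph{Stage 2.}
Otherwise all ties lie within classes, and we attempt to finish. We set aside a tiny rectangle, called a \emph{bank}, for every agent except $n$, and divide the remaining free land without envy. We shave a thin frame off each rectangle of this division and build roads in the frames. Agent $n$ receives whatever is left of the frames.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.85cm,y=.7cm,font=\small]
\draw[thick,fill=black!5] (0,0) rectangle (10,5);
\draw[blue!45,line width=3pt] (0,3.6)--(1.6,3.6)
  (.6,3.6)--(.6,.35)--(5.8,.35)--(5.8,1.4)--(6.6,1.4);
\fill[blue!45] (1.6,2.9) rectangle (3.2,4.3) (6.6,.7) rectangle (7.7,2.1);
\draw[orange!70,line width=3pt] (4.8,5)--(4.8,2.5)--(1.1,2.5)--(1.1,1.5)--(1.6,1.5)
  (4.8,3.6)--(6.6,3.6);
\fill[orange!70] (1.6,.9) rectangle (3.2,2.1) (6.6,2.9) rectangle (7.3,4.3);
\draw[dashed] (6.6,.7) rectangle (8.3,2.1) (6.6,2.9) rectangle (8.3,4.3);
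\draw[line width=3pt] (0,3)--(0,4.2) (4,5)--(5.6,5) (10,1.8)--(10,3.2);
\node[left] at (0,3.6) {$B_1$};
\node[above] at (4.8,5) {$B_2$};
\node[right] at (10,2.5) {$B_3$};
\node at (2.4,3.6) {1};
\node at (2.4,1.5) {2};
\node at (9.1,2.5) {3};
\end{tikzpicture}
\caption{A schematic attempt for $n=3$, not to scale. Roads enter the dashed banks from the left, so the right part of a bank can go to agent $3$ without disconnecting anyone.}
\label{fig:attempt}
\end{figure}

Each class then appoints a \emph{cutter}. She cuts the banks of her class so that, in her eyes, the roads and banks change all of its members' shares by the same amount; see Figure~\ref{fig:attempt}. The class of agent $n$ goes last, because agent $n$ absorbs the leftovers of the others. If every member of every class agrees with her cutter, the plots are envy-free.

\paragraph{Stage 3.}
If some member does not agree, we extract a \emph{disagreement}. It consists of two agents $c,i$ in the same class and two disjoint rectangles $R,R'$, disjoint from all parcels, with
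\[
V_c(R)=V_c(R')\qquad\text{and}\qquad V_i(R)\ne V_i(R').
\]
We discard the rest of the attempt. From $R$ and $R'$ we cut separated rectangles and trim them into an envy-free allocation for the class in which somebody has a strict preference. After passing the rectangles around a cycle if necessary, this preference falls on an arc of the tie graph. We add the rectangles to the layout, and the arc is gone.

\section{Proof of the Main Theorem}\label{sec:proof}

We first collect three tools, then analyze the stages in order, and finally count the queries.

\subsection{Basic Facts}

Everywhere-positive valuations let us make land as cheap as we like, at a cost that does not depend on the target.

\begin{lemma}\label{lem:frame}
Given a rectangle $R$ and $\varepsilon>0$, we can use $O(n)$ queries to find a rectangle $R^\circ$ in the interior of $R$ whose \emph{frame} $R\setminus R^\circ$ is worth less than $\varepsilon$ to every agent.
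\end{lemma}

\begin{proof}
Along each side, every agent $i$ cuts a strip worth $\min\{\varepsilon,V_i(R)\}/5$. We remove the narrowest strip on each side. These four strips have positive width, and each is worth at most $\varepsilon/5$ to everyone. Each is also worth at most $V_1(R)/5$ to agent $1$, so opposite strips do not meet.
\end{proof}

By taking rectangles inside such a frame, we can also find any number of pairwise separated rectangles in a given nonempty open subset of $Q$ whose union is worth less than $\varepsilon$ to everyone.

Next, we record when new parcels are safe to add.

\begin{lemma}\label{lem:add}
Let $X$ be a layout, and let $U$ be a set of agents that no arc of the tie graph enters from outside. Let $Y$ be an envy-free allocation among $U$, consisting of pairwise separated rectangles in the free land whose union is worth less than $\eta$ to every agent. Then $X\oplus Y$ is a layout, and its tie graph is a subgraph of the tie graph of $X$.
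\end{lemma}

\begin{proof}
The only advantages that can fall are those of an agent outside $U$ over an agent in $U$. Each of these was at least $\eta$ and falls by less than $\eta$.
\end{proof}

The last tool moves a strict preference to where we need it. It is the witness-and-cycle argument of Ye and Bai \cite[Sections 3.1 and 4.4]{yb}, specialized to exact ties. Related reassignments appear in \cite{am,psomas,aziz}. We call an allocation among a class \emph{perfect} if every member values all of its pieces equally.

\begin{lemma}\label{lem:reassign}
Let $Y$ be an envy-free allocation among a class $C$ that is not perfect. We can permute its pieces to obtain an envy-free allocation $Y'$ among $C$ with $\Delta_{ab}(Y')>0$ for some arc $a\to b$ of the tie graph inside $C$.
\end{lemma}

\begin{proof}
Let $A_a=\{k\in C:V_a(Y_k)=V_a(Y_a)\}$ be the set of pieces that $a$ \emph{accepts}. If some arc $a\to b$ inside $C$ has $b\notin A_a$, we take $Y'=Y$. Otherwise the digraph $H$ on $C$ with arcs $a\to k$ for $k\in A_a$ contains the tie graph on $C$, so it is strongly connected.

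Suppose $A_b\subseteq A_a$ for every arc $a\to b$ of the tie graph inside $C$. By strong connectivity, all the sets $A_a$ are equal. Since $a\in A_a$, they all equal $C$, and $Y$ is perfect, a contradiction.

Hence there are an arc $a\to b$ and some $k\in A_b\setminus A_a$. We have $k\ne b$ because $b\in A_a$. The arc $b\to k$ lies on a simple cycle of $H$, and we let each agent on this cycle take the piece of her successor. Everyone still holds a piece she accepts, so the result is envy-free. Agent $b$ now holds $Y_k$, which $a$ values strictly less than her own piece.
\end{proof}

\subsection{Separating the Classes}

Stage 1 needs only one call to \Trim.

\begin{lemma}\label{lem:separate}
If an arc of the tie graph joins two different classes, then with $n^{O(1)}$ queries we can add at most $n$ parcels and obtain a layout with fewer arcs.
\end{lemma}

\begin{proof}
The classes form an acyclic digraph with at least one arc, so some class $U$ has an arc leaving it and none entering it. Choose $|U|$ pairwise separated rectangles in the free land whose union is worth less than $\eta$ to everyone, and run \Trim{} on them for the agents in $U$. One rectangle stays whole and no member envies its holder, so every member receives a rectangle of positive value. Adding these rectangles removes every arc leaving $U$, and by Lemma~\ref{lem:add} it creates none.
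\end{proof}

\subsection{Building the Roads}

Stage 2 rests on the following purely geometric statement. Routing the agents one by one along arbitrary paths could double the number of lanes with each agent. We instead let the roads follow nested contours around a single tree, in the spirit of drawings of planar graphs at prescribed points \cite{pw}.

\begin{lemma}\label{lem:roads}
Let $m$ pairwise separated rectangles lie in the interior of $Q$, each with an owner. Without queries, we can construct pieces $W_1,\dots,W_{n-1}$, disjoint from these rectangles, with the following property. For $j<n$, let $P_j$ be the union of $W_j$ with one strip of positive width along the left side of each rectangle owned by $j$, where a strip may be the whole rectangle. Let $P_n$ be the closure of the rest of $Q$. Then $P_1,\dots,P_n$ are disjoint plots, and each $P_j$ reaches $B_j$. Moreover, the sides of all the $W_j$ lie on $O(n(m+n))$ lines.
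\end{lemma}

\begin{proof}
Draw the grid formed by the axis-parallel lines through the corners of the rectangles and the endpoints of the borders. Call a cell of $Q$ \emph{open} if it lies in none of the rectangles. Since the rectangles are separated and lie in the interior of $Q$, their complement in that interior is connected. Hence the open cells are connected under sharing a side. Choose a spanning tree of the open cells, and draw it as a set $T$ by joining the centers of adjacent cells.

For each $j$, let $b_j$ be the midpoint of a cell side contained in $B_j$. Extend $T$ by the segment from $b_1$ to the center of its cell. For each rectangle, choose a cell immediately to its right, which is open, and call the horizontal segment from the center of this cell to the rectangle its \emph{stub}. For $j<n$, let $T_j$ be the union of
\begin{itemize}
\item the tree $T$,
\item the arc of $\partial Q$ running clockwise from $b_1$ to $b_j$, and
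\item the rectangles owned by agents $1,\dots,j$, together with their stubs.
\end{itemize}
Thus $T_j$ is a tree with some rectangles attached at single points, and $T_1\subseteq T_2\subseteq\cdots$.

\emph{Contours.} Refine the grid by the lines through the cell centers, and let $h$ be the shortest side in the refined grid. Disjoint unions of its edges and cells are at $\ell_\infty$-distance at least $h$. Set $\varepsilon=h/(10n)$, and let $\gamma_j$ be the set of points in the plane at $\ell_\infty$-distance exactly $j\varepsilon$ from $T_j$. The $j\varepsilon$-neighborhood of $T_j$ is a regular neighborhood of a contractible complex, so it is a disc and $\gamma_j$ is a simple closed rectilinear curve. These curves have three properties.
\begin{enumerate}
\item[(a)] They are pairwise at distance at least $\varepsilon$, because the sets $T_j$ and the radii $j\varepsilon$ both increase.
\item[(b)] They are at distance at least $\varepsilon$ from every rectangle, because a rectangle either belongs to $T_j$ or is at distance at least $h$ from it.
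\item[(c)] The curve $\gamma_j$ crosses $\partial Q$ exactly twice, at distance $j\varepsilon$ before $b_1$ and at distance $j\varepsilon$ after $b_j$. So $\gamma_j\cap Q$ is a single arc, and its second endpoint lies in $B_j$.
\end{enumerate}

\emph{Roads.} Take the arc $\gamma_j\cap Q$ and delete a segment of length $\varepsilon$ at its first endpoint. For each rectangle $R$ owned by $j$, add the horizontal segment of length $j\varepsilon$ that runs left from the midpoint of the left side of $R$. That side is at distance at least $h$ from $T_{j-1}$ (if $j>1$) and from every part of $T_j$ other than $R$. Therefore the new segment ends on $\gamma_j$, meets it nowhere else, and misses $\gamma_l$ for $l<j$. It also misses $\gamma_l$ for $l>j$, because it stays within distance $j\varepsilon$ of $T_l$. Segments added for different rectangles do not meet.

Call the resulting tree $\Gamma_j$. The trees $\Gamma_j$ are pairwise separated. Each meets $\partial Q$ in one point, which lies in the relative interior of $B_j$. Each meets the rectangles only at the midpoints of the left sides of those owned by $j$. For a sufficiently small $\delta>0$, let $W_j$ be the closed $\delta$-neighborhood of $\Gamma_j$ in $Q$, cut off where it enters these rectangles. Then $W_j$ is a disc that meets $\partial Q$ in one subsegment of $B_j$ and meets each of $j$'s rectangles in one segment of its left side.

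Gluing the chosen strips to $W_j$ along these segments gives a disc $P_j$. The discs $P_1,\dots,P_{n-1}$ are pairwise separated, and each meets $\partial Q$ in a single segment. Removing them from $Q$ one at a time therefore leaves a disc $P_n$, and this disc contains $B_n$.

Finally, each side of $W_j$ lies at one of $O(1)$ offsets from a line of the refined grid or from the midline of a rectangle. This gives $O(m+n)$ lines for each $j$.
\end{proof}

\subsection{Attempting a Division}

We can now carry out Stage 2. The tolerance $\theta$ below will simply be $\eta/2$ for goods.

\begin{lemma}\label{lem:attempt}
Let $X$ be a layout with $O(n^3)$ parcels and no arcs between classes, and let $0<\theta\le\eta/2$. With $n^{O(1)}$ queries, we can find either
\begin{enumerate}
\item[(i)] an envy-free division of $Q$ into plots $P_j$ that reach $B_j$ and have $n^{O(1)}$ corners, or
\item[(ii)] a disagreement $(c,i,R,R')$ in which $R\cup R'$ is worth at most $\theta$ to every agent.
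\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cutter in every class, and let $C_0$ be the class of agent $n$.

\emph{Banks.} We choose pairwise separated rectangles $D_1,\dots,D_{n-1}$ in the free land. First choose those of the agents in $C_0\setminus\{n\}$, worth less than $\theta/4$ in total to everyone. The cutter of $C_0$ trims them to a common value $\beta_0>0$ in her eyes. (If $C_0=\{n\}$, set $\beta_0=1$.) Then choose the remaining banks, worth less than $\min\{\theta/4,\beta_0/(4n)\}$ in total to everyone. The cutter of each class $C\ne C_0$ trims its banks to a common value $\beta_C>0$ in her eyes. Let $\beta$ be the smallest of $\beta_0$ and the $\beta_C$.

\emph{Plots.} The land outside the parcels and banks is a union of $O(n^6)$ grid rectangles. Lemma~\ref{lem:divide} gives a complete envy-free allocation $Y$ of it with $O(n^7\log n)$ rectangles. Using Lemma~\ref{lem:frame}, shrink each of these so that the union $S$ of all the frames is worth less than $\min\{\theta/2,\beta/(4n)\}$ to everyone. The shrunken rectangles, the parcels and the banks are pairwise separated and lie in the interior of $Q$, so Lemma~\ref{lem:roads} gives roads $W_j\subseteq S$.

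Every agent keeps her parcels and her shrunken rectangles whole. Each agent $j<n$ also receives $W_j$ and a left strip $D_j'$ of her bank, and agent $n$ receives the rest. For any choice of the strips, this defines plots $P_j$ that reach the borders. Let $Z$ be the union of $S$ and the banks. Then $Z$ is worth at most $\theta$ to everyone, and $P_j$ differs from $X_j\cup Y_j$ only within $Z$.

Define the \emph{balance} of $j$ in the eyes of $i$ as
\[
\phi_i(j)=V_i(P_j)-V_i(X_j\cup Y_j).
\]
Thus $|\phi_i(j)|\le\theta$. For $j<n$ we have
\begin{equation}\label{eq:balance}
\phi_i(j)=V_i(D_j')+s_i(j),\qquad\text{where}\quad s_i(j)=V_i(W_j)-V_i(Y_j\cap S).
\end{equation}
The term $s_i(j)$ does not depend on the strips, and $|s_i(j)|\le V_i(S)\le\beta/(4n)$.

\emph{Settling the balances.} We choose the strips so that each cutter sees equal balances throughout her class.

For a class $C\ne C_0$ with cutter $c$ and each $j\in C$, she cuts $D_j'$ to be worth $\beta_C/2-s_c(j)$. This value lies strictly between $0$ and $\beta_C$, and by \eqref{eq:balance} it gives $\phi_c(j)=\beta_C/2$.

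Now let $c$ be the cutter of $C_0$, and let $k=|C_0|$. There is nothing to do if $k=1$, so assume $k\ge2$. The balances of all $n$ agents sum to the value of all banks, and the plots outside $C_0$ are already fixed. Therefore, however the remaining banks are cut,
\[
\sum_{j\in C_0}\phi_c(j)=(k-1)\beta_0+e,
\qquad\text{where}\quad
e=\sum_{j\notin C_0}\bigl(V_c(D_j\setminus D_j')-s_c(j)\bigr).
\]
The banks outside $C_0$ are worth at most $\beta_0/(4n)$ in total, and the terms $s_c(j)$ sum to at most $V_c(S)$ in absolute value. Hence $|e|\le\beta_0/(2n)$. Set $t=((k-1)\beta_0+e)/k$. For each $j\in C_0\setminus\{n\}$, the cutter cuts $D_j'$ to be worth $t-s_c(j)$. This value is within $\beta_0/(2n)$ of $(1-1/k)\beta_0$, so it lies strictly between $0$ and $\beta_0$. These $k-1$ agents now have balance $t$, and therefore so does agent $n$.

\emph{The test.} Suppose that, for every class $C$ and every $i\in C$, the balance $\phi_i$ is constant on $C$. For any two agents,
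\[
\Delta_{ij}(P)=\Delta_{ij}(X)+\Delta_{ij}(Y)+\phi_i(i)-\phi_i(j).
\]
Within a class, the last two terms cancel and the first two are nonnegative. Between classes, the sum is at least $\eta+0-2\theta\ge0$. Thus the plots are envy-free, and we return them.

\emph{Extracting a disagreement.} Otherwise, some class with cutter $c$ contains $i,j,j'$ with $\phi_i(j)\ne\phi_i(j')$. Consider the function
\[
f=\bigl(\mathbf 1_{P_j}-\mathbf 1_{X_j\cup Y_j}\bigr)-\bigl(\mathbf 1_{P_{j'}}-\mathbf 1_{X_{j'}\cup Y_{j'}}\bigr).
\]
It vanishes outside $Z$, and it satisfies $\int f\,dV_c=0\ne\int f\,dV_i$. It takes a constant value in $\{-2,\dots,2\}$ inside each cell of the grid formed by all the sides drawn in this attempt and the sides of the parcels.

List the cells where $f>0$, and separately the cells where $f<0$, writing each cell $|f|$ times. The two lists have the same total value for $c$. We pair them off by repeating the following step. Take the first rectangle of each list. If $c$ values one of them more, she cuts from it a strip worth as much as the other, and its remainder stays in its list. The two equal rectangles form a pair and leave the lists. Each step shortens a list, and the lists become empty together.

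The two rectangles in a pair are disjoint, because $f$ has opposite signs on them. The differences between their values for $i$, summed over all pairs, equal $\int f\,dV_i\ne0$. Hence some pair $(R,R')$ is unequal for $i$. It lies in $Z$, so it gives (ii).

\emph{Queries.} We apply Lemma~\ref{lem:roads} with $m=O(n^7\log n)$, so the grid above has $O(n^2m^2)$ cells. Evaluating all of them for all agents takes $O(n^3m^2)$ queries, which dominates the other steps. The plots are unions of these cells, so they have $n^{O(1)}$ corners.
\end{proof}

\subsection{Using a Disagreement}

It matters that a disagreement consists of just two rectangles. Keeping all of $Z$ would make the number of parcels grow by a polynomial factor, or worse, in every round. With two rectangles, Stage 3 adds only one parcel per agent.

\begin{lemma}\label{lem:open}
Given a disagreement $(c,i,R,R')$ in a class of size $k$, we can use $O(n^2)$ queries to find pairwise separated rectangles $K_1,\dots,K_k\subseteq R\cup R'$ in the free land that are all equal for $c$ and not all equal for $i$.
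\end{lemma}

\begin{proof}
Since $c\ne i$, we have $k\ge2$. Agent $c$ cuts each of $R$ and $R'$ into $k$ slices of equal value. All $2k$ slices have the same value $v$ for her, but they are not all equal for $i$. Keep $k$ of them, $L_1,\dots,L_k$, chosen so that $\tau=V_i(L_1)-V_i(L_2)>0$.

Obtain $K_1$ by removing from $L_1$ a frame worth less than $\tau$ to everyone. Let $\lambda\in(0,v)$ be the value of this frame for $c$. For each $r\ge2$, remove from $L_r$ a frame worth less than $\lambda$. Then let $c$ cut off a further strip so that the remaining rectangle $K_r$ is worth exactly $v-\lambda$ to her.

All the $K_r$ are equal for $c$, while
\[
V_i(K_1)>V_i(L_1)-\tau=V_i(L_2)\ge V_i(K_2).
\]
Each $K_r$ lies in the interior of $L_r$, so these rectangles are pairwise separated and lie in the free land.
\end{proof}

\begin{lemma}\label{lem:progress}
Let $X$ be a layout with no arcs between classes, and suppose we have a disagreement in which $R\cup R'$ is worth less than $\eta$ to every agent. With $n^{O(1)}$ queries, we can add at most $n$ parcels and obtain a layout with fewer arcs.
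\end{lemma}

\begin{proof}
Let $C$ be the class of the disagreement, and run \Trim{} for $C$ on the rectangles of Lemma~\ref{lem:open}. This gives an envy-free allocation $Y$ among $C$ in which some $K_r$ is whole. As in Lemma~\ref{lem:separate}, every member receives a rectangle, and these rectangles are still separated.

If every $K_r$ is whole, then $i$ does not value them all equally. Otherwise, some rectangle has lost a strip of positive width, and $c$ values it strictly less than a whole one. In both cases $Y$ is not perfect. Lemma~\ref{lem:reassign} then gives an envy-free $Y'$ that is strict on an arc of the tie graph. This arc is absent from the tie graph of $X\oplus Y'$, and by Lemma~\ref{lem:add} no new arc appears.
\end{proof}

\subsection{Termination and Query Complexity}

All the parts are now in place.

\begin{restated}
Let $n$ agents have everywhere-positive valuations on a square, and let each have her own segment of its boundary. There is a deterministic protocol that uses $n^{O(1)}$ queries and partitions the square into $n$ simple rectilinear polygons with $n^{O(1)}$ corners, so that the division is envy-free and each agent's polygon reaches her segment. The same holds when the valuations are costs.
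\end{restated}

\begin{proof}
Start with the empty layout, and repeat the following round, making every free choice by a fixed rule.
\begin{enumerate}
\item Evaluate the parcels, and compute the tie graph and the gap $\eta$.
\item If an arc joins two classes, apply Lemma~\ref{lem:separate} and begin a new round.
\item Otherwise, apply Lemma~\ref{lem:attempt} with $\theta=\eta/2$. If it finds a division, return it.
\item If it finds a disagreement, apply Lemma~\ref{lem:progress} and begin a new round.
\end{enumerate}
The first tie graph has $n(n-1)$ arcs, and every round that does not return removes at least one. Hence there are at most $n(n-1)+1$ rounds. Each adds at most $n$ parcels, so the layout always has $O(n^3)$ parcels, as Lemma~\ref{lem:attempt} requires. Every round uses $n^{O(1)}$ queries, and the returned division has the stated properties by Lemma~\ref{lem:attempt}(i). Appendix~\ref{app:chores} proves the statement for costs.
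\end{proof}

\section{Discussion and Concluding Remarks}

On an interval, asking for connected shares turns a problem with polynomial query complexity into one with no finite protocol. In the plane, the same request costs only a polynomial overhead, even when every plot must reach a prescribed border. Our proof leaves three questions open.

First, how many queries are really needed? Counting crudely, our protocol makes $O(n^{19}\log^2n)$ of them. Most go to evaluating every cell of a grid, and we have not tried to reduce the exponent.

Second, can agents be allowed to value some land at zero? We use positivity in several places, most importantly to obtain a bank that is tiny for everyone and yet worth something to its cutter. We have not proved the theorem without this assumption.

Third, how much control over shape is possible? Our plots are simple polygons with polynomially many corners, but their roads can be very narrow, and we give no lower bound on the width in terms of $n$. Vertical strips are out of reach by Stromquist's theorem. It would be interesting to know whether any finite protocol can produce convex plots.

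\appendix

\section{Additional Related Work}\label{app:related}

\paragraph{Relaxing the problem on an interval.}
Earlier ways around Stromquist's theorem give up completeness or exactness. Bounded protocols can find connected envy-free pieces if some cake may be discarded \cite{waste,am}. For complete connected divisions with envy at most $\varepsilon$, see \cite{five,ms2} and the references there.

\paragraph{Two-dimensional cakes.}
Berliant, Thomson and Dunz \cite{btd} study the existence of fair divisions of land. Segal-Halevi et al.\ \cite{land} study envy-free division when agents can use only plots of a given shape, such as squares, and they guarantee each agent a fraction of her proportional share. Barrera et al.\ \cite{barrera} consider envy-free division of a discrete grid.

\paragraph{Disagreements and advantages.}
Turning an objection into a lasting advantage goes back to Brams and Taylor \cite{bt}. Counting the pairs that still lack an advantage is also the measure of progress in \cite{psomas,aziz}. What is new here is that the advantages are stored so that they survive the construction of roads, and that the last step needs no further roads.

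\paragraph{Chores.}
For disconnected shares of an interval, Dehghani et al.\ \cite{dfhy} gave the first bounded envy-free protocol for chores. Polynomial bounds are due to Farhadi and Hajiaghayi \cite{fh} in expectation and to Aziz \cite{aziz} in the worst case.

\section{Running Interval Protocols on Rectangles}\label{app:sim}

Given $r$ disjoint rectangles, identify each with an interval by its horizontal coordinate, and concatenate these intervals. Every agent obtains a nonatomic measure on a line that is positive on every subinterval. First we evaluate all $r$ rectangles for all agents. After that, an evaluation on the line needs at most two planar evaluations, one at each end. A cut on the line needs at most one planar evaluation and one planar cut, since the recorded values identify the rectangle that contains the answer.

\begin{proof}[Proof of Lemma~\ref{lem:divide}]
Run the protocol of Proposition~\ref{prop:divide} on this line. This respects the query bound, so it remains to bound the number of rectangles in the output.

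The points that appear in queries or answers split the line into $O(n^7\log n)$ intervals. In each such interval $I$, choose a subinterval $J_I$ of positive length that the protocol gives to a single agent, and give all of $I$ to that agent. The rounded allocation consists of $O(r+n^7\log n)$ rectangles, and we claim that it is envy-free.

For $0<\xi<1$, modify each $V_i$ inside each $I$ by multiplying it by $\xi$ and spreading the missing mass $(1-\xi)V_i(I)$ uniformly over $J_I$. The modified measures are positive on every subinterval and agree with the original ones on every $I$. Hence they give the same answers to all the queries made. The protocol returns the same allocation for them, so this allocation is envy-free for them. As $\xi\to0$, the modified values of the returned shares converge to the true values of the rounded shares. The claim follows, for goods and for chores alike.
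\end{proof}

\section{Chores}\label{app:chores}

Now let $V_i$ be a cost, and set $\Delta_{ij}(X)=V_i(X_j)-V_i(X_i)$. We define envy-freeness, layouts, the tie graph and the gap from these advantages as before. Lemmas~\ref{lem:frame}, \ref{lem:roads} and~\ref{lem:open} do not involve preferences. The proofs of Lemmas~\ref{lem:reassign} and~\ref{lem:attempt} carry over with the direction of preference reversed. Lemma~\ref{lem:add} holds when no arc \emph{leaves} $U$, because the only advantages that can fall are now those of members of $U$ over outsiders.

It remains to replace the two uses of \Trim. For chores, we pad the attractive rectangles instead of trimming them.

\begin{lemma}\label{lem:pad}
Consider $k$ agents and pairwise separated rectangles $K_1,\dots,K_k,E_1,\dots,E_k$ such that $V_i(E_r)>V_i(K_s)$ for all $i,r,s$. With $k^{O(1)}$ queries, we can find a possibly empty strip $A_r$ of each $E_r$, with at least one $A_r$ empty, and an envy-free assignment of the chores $K_r\cup A_r$ to the agents.
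\end{lemma}

\begin{proof}
Choose $M>V_i(K_r\cup E_r)$ for all $i,r$. We form an auxiliary instance with goods. Its $r$th interval consists of $E_r$, valued by the measures $V_i$, followed by a dummy interval over which agent $i$ spreads the value $M-V_i(K_r\cup E_r)$ uniformly. We answer queries about the dummy intervals ourselves.

Run \Trim. Some interval $s$ stays whole, so every agent $i$ receives value at least $M-V_i(K_s)$. A suffix contained in the $r$th dummy interval is worth at most $M-V_i(E_r)$ to her, which is less. Hence the part cut off the $r$th interval is a strip $A_r$ of $E_r$, and the remaining suffix is worth $M-V_i(K_r\cup A_r)$ to each agent $i$. Envy-freeness for these values is exactly envy-freeness for the costs of $K_r\cup A_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for costs]
At the start of each round, choose \emph{reserves} $E_1,\dots,E_{n+4}$ in the free land with total cost less than $\eta/2$ for everyone. Arrange them diagonally, so that each lies strictly above and strictly to the right of the previous one. Set $\theta=\frac12\min_{i,r}V_i(E_r)$. The reserves remain part of the free land.

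In Stage 1, take a class $U$ with an arc entering it and none leaving it. Choose $|U|$ pairwise separated rectangles in the free land, separated from the reserves, with total cost at most $\theta$ for everyone. Pad them by Lemma~\ref{lem:pad}, and add the result to the layout. Every member of $U$ receives a chore of positive cost to everyone, so all arcs entering $U$ disappear. The added land costs less than $\eta/2+\theta<\eta$, so the result is a layout and no new arc appears.

In Stage 2, apply Lemma~\ref{lem:attempt} with this $\theta$. Suppose it returns a disagreement $(c,i,R,R')$. A rectangle that meets three reserves contains the middle one. Since $R$ and $R'$ each cost less than any reserve, each meets at most two reserves. Hence at least $n$ reserves are separated from both.

In Stage 3, use these reserves to pad the rectangles of Lemma~\ref{lem:open}, each of which costs at most $\theta$. If all the strips are empty, then $i$ does not find the resulting chores equally costly. Otherwise one strip is empty and another is not, so $c$ does not find them equally costly. The allocation is therefore not perfect. By Lemma~\ref{lem:reassign}, we can permute it and add it to the layout so that an arc disappears. The added land again costs less than $\eta$, so no new arc appears.

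Each round that does not return removes an arc and adds at most $2n$ parcels. The bounds on rounds, queries and corners follow as for goods.
\end{proof}

\end{document}
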